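\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\RE{\operatorname{Re}}
\newcommand\HD{\mathcal{HD}}
\newcommand\rH{\mathbb{H}_r}
\newcommand\Hi{L^2(0,\infty)}
\newcommand\Ha{H^2(\rH)}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand\Lt[1]{\mathcal{L}[#1]}

\begin{document}

\title[Izumi's theorem on the shift semigroup]
{A short proof of Izumi's theorem on perturbations of the shift semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Izumi characterized a class of Hilbert-Schmidt perturbations of the shift
semigroup by an integrability condition on an analytic function in the right
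half plane. We give a short proof of his theorem, in which both implications
come from the boundary value at the origin. The method also shows that it is
enough to test the condition on one vertical line.
\end{abstract}
\maketitle

\section{Introduction}
A large family of $E_0$-semigroups of type III can be obtained by second
quantization from pairs of $C_0$-semigroups. Izumi \cite{I} showed that
Tsirelson's type III examples \cite{T} are of this kind, and the construction
was developed in \cite{IS}, \cite{I2} under the name of generalized CCR flows.
Background on $E_0$-semigroups can be found in \cite{Arv}.

This note concerns the operator theory behind that construction. Let
$\{S_t\}_{t\geq 0}$ be the shift semigroup on $\Hi$, so that $S_tf(s)$ equals
$f(s-t)$ for $s\geq t$ and vanishes for $s<t$. The problem is to find all
$C_0$-semigroups $\{T_t\}_{t\geq 0}$ on $\Hi$ such that, for every $t\geq 0$,
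\begin{itemize}
\item[(C1)] $T_t^*S_t=I$,
\item[(C2)] $T_t-S_t$ is Hilbert-Schmidt.
\end{itemize}
Izumi's solution \cite[Theorems 3.2 and 4.2]{I} is as follows. Under (C1), the
generator is an operator $A_M$ that acts as $-d/ds$ and whose domain is encoded
by a holomorphic function $M$ on the right half plane. Let $\xi_{M,z}\in\Hi$ be
the function with Laplace transform
$$w\mapsto\frac{M(z)-M(w)}{M(z)(z-w)}.$$
Then $A_M$ generates a $C_0$-semigroup with (C1) and (C2) exactly when, in some
half plane $\RE z>a$, the function $\xi_{M,z}$ is holomorphic in $z$ and the
integrals $\int\|\xi_{M,x+iy}\|^2dy$ are bounded.

The proof in \cite{I}, the only one we know of, rests on integral kernels. For
necessity, the kernels of the operators $T_t-S_t$ are assembled into one
function of two variables by means of a nonlinear functional equation, and this
function is estimated and transformed. For sufficiency, a kernel is produced by
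the vector-valued Paley-Wiener theorem, operators are built from it, and the
semigroup law is verified by comparing double Laplace transforms.

We prove the same results (Theorems \ref{generator} and \ref{main}) with no
kernels and with no semigroup law to verify. The point is that $(f,\xi_{M,z})$
is the value at the origin of $(zI-A_M)^{-1}f$. If $A_M$ is a generator, then
$(T_t-S_t)f$ records the values $(T_sf)(0)$ for $s<t$, and the Plancherel
theorem compares $\|T_t-S_t\|_{H.S.}^2$ with Izumi's integral in both directions
(Lemma \ref{comparison}). As for generation, the only obstacle to dissipativity
is the boundary term $2\RE\inpr{A_Mf}{f}=|f(0)|^2$. Izumi's condition provides
an equivalent inner product in which this term cancels (Lemma \ref{renorm}).
Section 5 is not needed for the main theorem. There we show that finiteness of
the integral on one vertical line is sufficient, which removes the polynomial
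bound on $1/M$ assumed in \cite[Corollary 4.4]{I}.

No result of \cite{I} is used in the proofs, but the statements of Section 3
and the appeal to the Plancherel and Paley-Wiener theorems are Izumi's. We write
the boundary condition as in \cite[Section 2]{IS}, and find the resolvent as is
usual for boundary perturbations \cite{G}. The two devices of Section 4 come
from linear systems theory. One is the concatenation property of output
functions \cite{W}. The other is renorming by the energy of the output, see
\cite{GC} and \cite[Proposition 5.1]{HO}; here we apply it before a semigroup is
known to exist. Isometric perturbations of the shift semigroup, a different
problem, are studied in \cite{ABK}.

\section{Preliminaries}
We mostly keep the notation of \cite{I}. The inner product of $\Hi$ is
$\inpr{f}{g}$, and $(f,g)=\int_0^\infty f(s)g(s)ds$ is the bilinear pairing. The
Hilbert-Schmidt norm $\|\cdot\|_{H.S.}$ may take the value $+\infty$. For $z$ in
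$\rH=\{z\in\C;\;\RE z>0\}$ we put $e_z(s)=e^{-zs}$, and $\Lt f(z)=(f,e_z)$ is
the Laplace transform. The Hardy space $\Ha$ consists of the holomorphic
functions $F$ on $\rH$ with
$$\|F\|_{H^2}^2=\sup_{x>0}\frac{1}{2\pi}\int_\R|F(x+iy)|^2dy<\infty.$$

Besides the Plancherel theorem, uniqueness of Laplace transforms, and the first
properties of $C_0$-semigroups \cite[Chapter 1]{P}, we use two textbook results.
\begin{itemize}
\item The \emph{Paley-Wiener theorem} \cite[Chapter 19]{R}: the Laplace
transform is an isometry of $\Hi$ onto $\Ha$.
\item The \emph{Lumer-Phillips theorem} \cite[Theorem 1.4.3]{P}: if $B$ is a
densely defined operator in a Hilbert space, $\RE\inpr{Bf}{f}\leq 0$ for all $f$
in its domain $D(B)$, and $\lambda I-B$ is onto for some $\lambda>0$, then $B$
generates a $C_0$-semigroup of contractions.
\end{itemize}
The property of generating a $C_0$-semigroup is not affected by adding a scalar
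to the operator or by passing to an equivalent norm.

Let $W$ be the space of locally absolutely continuous functions $f$ on
$[0,\infty)$ with $\|f\|_W^2=\|f\|^2+\|f'\|^2<\infty$. These functions vanish at
infinity, so
\begin{equation}\label{green}
2\RE\inpr{f'}{f}=-|f(0)|^2,\quad f\in W.
\end{equation}
In particular $f\mapsto f(0)$ is bounded on $W$. If $A$ is the generator of
$\{S_t\}$, the generator $A^*$ of $\{S_t^*\}$ is $d/ds$ with domain $W$. As
$\{S_t^*\}$ is contractive, $I-A^*$ is an isomorphism of $W$ onto $\Hi$.

For $z\in\rH$ let $R_z=(zI-A)^{-1}$, that is,
$R_zf(s)=\int_0^se^{-z(s-r)}f(r)dr$. Since $(R_zf)'=f-zR_zf$, this is a bounded
operator from $\Hi$ to $W$ depending holomorphically on $z$. The solutions
$g\in W$ of the equation $zg+g'=f$ are
\begin{equation}\label{ode}
g=R_zf+ce_z,\quad c\in\C,
\end{equation}
and $c=g(0)$.

\section{Resolvent}
Let $M$ be a non-zero function with $M(z)/(1+z)\in\Ha$. Write
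$M(z)=(1+z)\Lt q(z)$ with $q\in\Hi$, and set
$$\ell_M(f)=(f-f',q),\quad f\in W.$$
Then $\ell_M(e_z)=M(z)$. We define a closed operator $A_M$ by
$$A_Mf=-f',\quad D(A_M)=\ker\ell_M.$$
Izumi's class $\HD$ consists of those $M$ as above that are not in $\Ha$.

\begin{lemma}\label{functional}
Every non-zero bounded functional $\ell$ on $W$ equals $\ell_M$ with
$M(z)=\ell(e_z)$. Its kernel is dense in $\Hi$ if and only if $M\in\HD$.
\end{lemma}

\begin{proof}
The first claim holds because $f\mapsto f-f'$ is an isomorphism of $W$ onto
$\Hi$. In particular, $\ell$ is determined by its values at the $e_z$. The
kernel fails to be dense exactly when it is annihilated by a non-zero element of
$\Hi$, that is, when $\ell=(\,\cdot\,,h)$ for some $h\in\Hi$. This is equivalent
to $M=\Lt h$ for some $h\in\Hi$, and so to $M\in\Ha$.
\end{proof}

For $z\in\rH$ with $M(z)\neq 0$, we define $\xi_{M,z}\in\Hi$ by
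$$(f,\xi_{M,z})=-\frac{\ell_M(R_zf)}{M(z)},\quad f\in\Hi.$$
From $R_ze_w=(e_w-e_z)/(z-w)$ we get
\begin{equation}\label{xi}
\Lt{\xi_{M,z}}(w)=\frac{M(z)-M(w)}{M(z)(z-w)},\quad w\in\rH\setminus\{z\}.
\end{equation}
So $\xi_{M,z}$ is the function used in \cite{I}. The operator $A_M$ is also the
same, since its domain in \cite{I} is the kernel of a bounded functional on $W$
with value $M(z)$ at $e_z$.

The map $z\mapsto\xi_{M,z}$ is holomorphic away from the zeros of $M$. It is
unbounded near each zero, as (\ref{xi}) shows when $M(w)\neq0$. Hence it is
holomorphic on a half plane if and only if $M$ has no zeros there.

\begin{lemma}\label{resolvent}
A point $z\in\rH$ lies in the resolvent set of $A_M$ exactly when $M(z)\neq 0$.
In that case
\begin{equation}\label{key}
\big((zI-A_M)g,\xi_{M,z}\big)=g(0),\quad g\in D(A_M).
\end{equation}
\end{lemma}

\begin{proof}
If $M(z)=0$, then $e_z$ is in the kernel of $zI-A_M$. Otherwise exactly one of
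the solutions (\ref{ode}) satisfies $\ell_M(g)=0$, namely the one with
$c=(f,\xi_{M,z})$.
\end{proof}

\begin{theorem}[Izumi]\label{generator}
A $C_0$-semigroup $\{T_t\}_{t\geq0}$ on $\Hi$ satisfies (C1) if and only if its
generator is $A_M$ for some $M\in\HD$. The function $M$ is unique up to a scalar
factor.
\end{theorem}

\begin{proof}
Condition (C1) says that $S_t^*T_t=I$. If the generator is $A_M$ and
$f\in D(A_M)$, then $S_t^*T_tf$ has derivative $S_t^*(A^*+A_M)T_tf=0$, and (C1)
follows.

Conversely, assume (C1) and let $B$ be the generator. For $f\in D(B)$,
$$\frac{S_t^*f-f}{t}=-S_t^*\frac{T_tf-f}{t}\rightarrow-Bf,\quad(t\to+0),$$
so $B\subset-A^*$. Take $z\in\rH$ in the resolvent set of $B$. The map
$zI+A^*:W\to\Hi$ has kernel $\C e_z$, and its restriction $zI-B$ to $D(B)$ is
bijective. Thus $D(B)$ has codimension one in $W$. It is closed in $W$ and dense
in $\Hi$ because $B$ is a generator. Now apply Lemma \ref{functional}.
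\end{proof}

\section{Global Theory}
Let $\HD_2$ be the class of $M\in\HD$ for which $A_M$ generates a
$C_0$-semigroup with (C1) and (C2). For $x>0$ put
$$J_M(x)=\frac{1}{2\pi}\int_\R\|\xi_{M,x+iy}\|^2dy\in[0,+\infty].$$
The integrand is defined outside a discrete set.

\begin{lemma}\label{comparison}
Suppose that $A_M$ generates a $C_0$-semigroup $\{T_t\}_{t\geq0}$. Choose
$N,b>0$ with $\|T_t\|\leq Ne^{bt}$, and put $K_t=T_t-S_t$. Then for $x>b$ and
$t>0$,
$$e^{-2xt}\|K_t\|_{H.S.}^2\leq J_M(x)\leq
\frac{N^2}{1-e^{-2(x-b)t}}\|K_t\|_{H.S.}^2.$$
\end{lemma}

\begin{proof}
Let $f\in D(A_M)$. Since $(T_sf)'=T_sf'$, the orbit $s\mapsto T_sf$ is
continuous in $W$ with norm at most $Ne^{bs}\|f\|_W$. Put $u(s)=(T_sf)(0)$. For
$\RE z>b$ the integral $(zI-A_M)^{-1}f=\int_0^\infty e^{-zs}T_sf\,ds$ converges
in $W$. Evaluating it at the origin and using (\ref{key}), we get
$(f,\xi_{M,z})=\Lt u(z)$. By the Plancherel theorem,
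\begin{equation}\label{plancherel}
\frac{1}{2\pi}\int_\R|(f,\xi_{M,x+iy})|^2dy=\int_0^\infty e^{-2xs}|u(s)|^2ds.
\end{equation}

By Theorem \ref{generator} we have $S_r^*T_tf=T_{t-r}f$ for $0\leq r\leq t$.
Evaluation at the origin gives $(T_tf)(r)=u(t-r)$, and the case $r=t$ shows that
$T_tf=S_tf$ on $(t,\infty)$. Therefore $\|K_tf\|^2=\int_0^t|u(s)|^2ds$. With
$T_{nt}f$ in place of $f$, this reads
$$\|K_tT_{nt}f\|^2=\int_{nt}^{(n+1)t}|u(s)|^2ds,\quad n=0,1,2,\dots.$$
Splitting the right-hand side of (\ref{plancherel}) at the points $nt$, we
obtain
$$e^{-2xt}\|K_tf\|^2\leq\frac{1}{2\pi}\int_\R|(f,\xi_{M,x+iy})|^2dy
\leq\sum_{n=0}^\infty e^{-2xnt}\|K_tT_{nt}f\|^2.$$
The dense subspace $D(A_M)$ contains an orthonormal basis of $\Hi$, by the
Gram-Schmidt process. Sum over this basis and use
$\|K_tT_{nt}\|_{H.S.}\leq Ne^{bnt}\|K_t\|_{H.S.}$.
\end{proof}

\begin{lemma}\label{renorm}
Let $M\in\HD$ and $a>0$. If $M$ has no zeros in $\RE z>a$ and $J_M(x)\leq C$ for
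all $x>a$, then $A_M$ generates a $C_0$-semigroup.
\end{lemma}

\begin{proof}
For $f\in\Hi$, the function $z\mapsto(f,\xi_{M,a+z})$ lies in $\Ha$ and has norm
at most $\sqrt C\|f\|$. By the Paley-Wiener theorem there is a bounded operator
$V$ on $\Hi$ with
$$\Lt{Vf}(z)=(f,\xi_{M,a+z}).$$
Put $B=A_M-aI$ and let $f\in D(B)$. Equation (\ref{key}) at the point $a+z$ says
that
$$z\Lt{Vf}(z)=f(0)+\Lt{VBf}(z).$$
Dividing by $z$ and using uniqueness of Laplace transforms, we find
$Vf(s)=f(0)+\int_0^sVBf(r)dr$. So $Vf$ belongs to $W$, has derivative $VBf$, and
takes the value $f(0)$ at the origin. Applying (\ref{green}) to $f$ and to $Vf$
gives
$$2\RE\inpr{Bf}{f}=|f(0)|^2-2a\|f\|^2,\qquad 2\RE\inpr{VBf}{Vf}=-|f(0)|^2.$$
The sum is non-positive, so $B$ is dissipative for the equivalent inner product
$\inpr{f}{g}+\inpr{Vf}{Vg}$. Moreover, $B$ is densely defined by Lemma
\ref{functional}, and $I-B$ is onto by Lemma \ref{resolvent}. By the
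Lumer-Phillips theorem $B$ is a generator, and hence so is $A_M$.
\end{proof}

\begin{theorem}[Izumi]\label{main}
A function $M\in\HD$ belongs to $\HD_2$ if and only if, for some $a>0$, the map
$z\mapsto\xi_{M,z}$ is holomorphic on $\RE z>a$ and
$$\sup_{x>a}\int_\R\|\xi_{M,x+iy}\|^2dy<\infty.$$
\end{theorem}

\begin{proof}
Let $M\in\HD_2$ and take $b$ as in Lemma \ref{comparison}. The half plane
$\RE z>b$ lies in the resolvent set of $A_M$, so $M$ has no zeros there by Lemma
\ref{resolvent}. The second inequality of Lemma \ref{comparison}, with $t=1$,
bounds $J_M(x)$ uniformly for $x>a:=b+1$.

Conversely, if the condition holds, then $A_M$ generates a $C_0$-semigroup by
Lemma \ref{renorm}. Theorem \ref{generator} gives (C1). The first inequality of
Lemma \ref{comparison}, for any $x>\max\{a,b\}$, gives (C2).
\end{proof}

\begin{remark}
Once the semigroup exists, the proof of Lemma \ref{comparison} shows that
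$Vf(s)=e^{-as}(T_sf)(0)$ for $f\in D(A_M)$. The new inner product thus adds to
$\|f\|^2$ the discounted energy that has yet to enter through the origin. This
explains the cancellation in Lemma \ref{renorm}.
\end{remark}

\section{A single vertical line}
If $J_M$ is known to be finite at only one point, the Paley-Wiener theorem is
not available and $Vf$ becomes a function on the whole line. The boundary term
can still be absorbed, but by a form that may be indefinite. Since $V$ is
compact, a correction of finite rank restores positivity. For a generation
theorem in a general indefinite inner product, see \cite{ABD}.

\begin{theorem}\label{line}
Let $M$ be a non-zero function with $M(z)/(1+z)\in\Ha$. Then $M\in\HD_2$ if and
only if $J_M(a)<\infty$ for some $a>0$.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{main}. Assume $J_M(a)<\infty$, and choose
$w\in\rH$ with $\RE w\neq a$ and $M(w)\neq0$. By (\ref{xi}), the function
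$$\frac{M(w)}{(z-w)M(z)}=\frac{1}{z-w}-(e_w,\xi_{M,z})$$
is square integrable on $\RE z=a$. Its product with $M(z)$ is not integrable
there, so $M\notin\Ha$ and $M\in\HD$.

Write $\hat v(y)=\int_\R v(s)e^{-isy}ds$, and define $V:\Hi\to L^2(\R)$ by
$\widehat{Vf}(y)=(f,\xi_{M,a+iy})$. Then $\|V\|_{H.S.}^2=J_M(a)$, so $V$ is
compact. Let $B=A_M-aI$, $f\in D(B)$, and $v=Vf$. Equation (\ref{key}) gives
$iy\hat v(y)=f(0)+\widehat{VBf}(y)$ almost everywhere, that is,
$v'=f(0)\delta_0+VBf$ as distributions. So $v$ has derivative $VBf$ on each half
line, and $v(+0)-v(-0)=f(0)$. Let $\sigma$ be multiplication by the sign
function on $L^2(\R)$, and put $X=2V^*\sigma V$. Using (\ref{green}) on the two
half lines, we get
$$2\RE\inpr{XBf}{f}=-2|v(+0)|^2-2|v(-0)|^2\leq-|f(0)|^2.$$
Since $2\RE\inpr{Bf}{f}\leq|f(0)|^2$, it follows that
$\RE\inpr{(I+X)Bf}{f}\leq0$.

The operator $B$ is closed and densely defined, so $D(B^*)$ is dense and
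contains an orthonormal basis. Let $E_n$ be the projection onto the span of its
first $n$ vectors. As $X$ is compact, we can fix $n$ so that $Y=E_nXE_n$
satisfies $\|X-Y\|\leq1/2$. Then $B^*Y$ is bounded, and the self-adjoint
operator $P=I+X-Y$ satisfies $P\geq I/2$. With $c=2\|B^*Y\|$ we have
$$\RE\inpr{PBf}{f}\leq|\inpr{f}{B^*Yf}|\leq c\inpr{Pf}{f},\quad f\in D(B).$$
Thus $B-cI$ is dissipative for the equivalent inner product $\inpr{Pf}{g}$. The
zeros of $M$ are isolated, so $M(a+c+\lambda)\neq0$ for some $\lambda>0$. By
Lemma \ref{resolvent} and the Lumer-Phillips theorem, $A_M$ generates a
$C_0$-semigroup $\{T_t\}_{t\geq0}$. It satisfies (C1) by Theorem
\ref{generator}.

We check (C2) directly, since $a$ may be smaller than the constant $b$ of Lemma
\ref{comparison}. Let $U_tv(s)=v(s-t)$ on $L^2(\R)$. For $f\in D(B)$ put
$f_r=e^{-ar}T_rf\in D(B)$. The identity $(Vf_r)'=f_r(0)\delta_0+VBf_r$ shows
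that, as distributions on $\R$,
$$\frac{d}{dr}U_rVf_r=U_r\big(VBf_r-(Vf_r)'\big)=-f_r(0)\delta_r.$$
Integration over $0<r<t$ gives
$$(V-e^{-at}U_tVT_t)f(s)=1_{(0,t)}(s)\,e^{-as}(T_sf)(0).$$
We saw in the proof of Lemma \ref{comparison} that
$\|(T_t-S_t)f\|^2=\int_0^t|(T_sf)(0)|^2ds$. Hence
$\|(T_t-S_t)f\|\leq\|(e^{at}V-U_tVT_t)f\|$ on the dense subspace $D(B)$. As $V$
is Hilbert-Schmidt, so is $T_t-S_t$.
\end{proof}

\begin{remark}
The integral in \cite[Corollary 4.4]{I} is $4\pi xJ_M(x)$, by
\cite[Lemma 3.5]{I}. Theorem \ref{line} is therefore that corollary without its
growth assumption on $1/M$. The function $M$ is even allowed to have zeros to
the right of the chosen line.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABK} G. G. Amosov, A. D. Baranov and V. V. Kapustin,
\emph{On perturbations of the isometric semigroup of shifts on the semiaxis},
Algebra i Analiz \textbf{22} (2010), no. 4, 1--20; arXiv:1209.3434.

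\bibitem{Arv} W. Arveson,
\emph{Noncommutative Dynamics and $E$-Semigroups}, Springer, New York, 2003.

\bibitem{ABD} T. Ya. Azizov, A. I. Barsoukov and A. Dijksma,
\emph{A Cauchy problem associated with an $(\omega,W)$-dissipative operator},
abstract,
\url{https://www3.math.tu-berlin.de/numerik/trunk/abstracts/Barsoukov.pdf}.

\bibitem{GC} P. Grabowski and F. M. Callier,
\emph{Admissible observation operators. Semigroup criteria of admissibility},
Integral Equations Operator Theory \textbf{25} (1996), 182--198.

\bibitem{G} G. Greiner,
\emph{Perturbing the boundary conditions of a generator},
Houston J. Math. \textbf{13} (1987), 213--229.

\bibitem{HO} B. H. Haak and E. M. Ouhabaz,
\emph{Exact observability, square functions and spectral theory},
arXiv:1102.3268.

\bibitem{I} M. Izumi,
\emph{A perturbation problem for the shift semigroup},
J. Funct. Anal. \textbf{251} (2007), 498--545. Statement numbers refer to
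arXiv:math/0702439.

\bibitem{I2} M. Izumi,
\emph{Every sum system is divisible},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4247--4267; arXiv:0708.1591.

\bibitem{IS} M. Izumi and R. Srinivasan,
\emph{Generalized CCR flows},
Comm. Math. Phys. \textbf{281} (2008), 529--571; arXiv:0705.3280.

\bibitem{P} A. Pazy,
\emph{Semigroups of Linear Operators and Applications to Partial Differential
Equations}, Springer, New York, 1983.

\bibitem{R} W. Rudin,
\emph{Real and Complex Analysis}, third edition, McGraw-Hill, New York, 1987.

\bibitem{T} B. Tsirelson,
\emph{Non-isomorphic product systems}, Advances in Quantum Dynamics,
Contemp. Math. \textbf{335}, Amer. Math. Soc., 2003, 273--328.

\bibitem{W} G. Weiss,
\emph{Admissible observation operators for linear semigroups},
Israel J. Math. \textbf{65} (1989), 17--43.

\end{thebibliography}

\end{document}
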